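\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Least Growth Rate of a Partially Commutative Monoid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph $G$ defines an equivalence relation on words, in which two neighboring letters may be swapped if they form an edge. We ask for the least possible growth rate of the number of classes when $G$ has $n$ vertices and $k$ edges. A bound of Fisher and Nonis gives the answer to within $1$. We determine it to within $o(1)$ at every edge density lying strictly between two consecutive Tur\'an densities. We also disprove Gubarev's conjecture that for $k>n^2/4$ a minimizing graph has disconnected complement. The conjecture fails for $n=46$, $k=637$, and for a positive proportion of all pairs $(n,k)$.
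\end{abstract}

\section{Introduction.}
Let $G$ be a simple graph with $k$ edges on an $n$-letter alphabet $V$. Call two words over $V$ \emph{equivalent} if one can be turned into the other by repeatedly swapping two neighboring letters that form an edge of $G$. The classes are the elements of a partially commutative monoid. If $f_G(\ell)$ is the number of classes of words of length $\ell$, then the \emph{growth rate} of $G$ is $\beta(G)=\lim f_G(\ell)^{1/\ell}$. For the path with three vertices, for example, $f_G(\ell)=2^{\ell+1}-1$ and $\beta(G)=2$.

When $G$ is any path, Stanley \cite{stanley} counts the classes of permutations by inclusion-exclusion, and also derives the count from the formula of Cartier and Foata \cite{cf}, an inclusion-exclusion over sets of commuting letters. We apply this idea to a question in which the graph varies: what is the least value $\beta_-(n,k)$ of $\beta(G)$? By a theorem of Shearer \cite{shearer}, $1/\beta(G)$ is the sharp threshold in the Lov\'asz local lemma when the dependency graph is the complement of $G$. So we are also asking how large that threshold can be for a given number of dependent pairs of events.

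For $k\leq n^2/4$ the answer is $\frac12(n+\sqrt{n^2-4k})$, attained by triangle-free graphs. Suppose instead that $\frac{w-1}{w}<2k/n^2<\frac{w}{w+1}$ for an integer $w\geq2$. Fisher and Nonis (see \cite{gubarev}) proved that $\beta_-(n,k)$ is at least
\begin{equation}\label{eq:b0}
 b_0=\frac{n}{w+1}\left(1+\sqrt{1-\frac{2(w+1)k}{wn^2}}\right),
\end{equation}
and complete multipartite graphs come within $1$ of this bound. Gubarev \cite{gubarev} determined the greatest value of $\beta(G)$. His determination of the least value is conditional on the conjecture that for $k>n^2/4$ a minimizing graph has disconnected complement, that is, its monoid is a direct product.

We will show that this conjecture is false and find what lies in the remaining gap. Write $\{t\}$ for the fractional part of $t$. If $n/b_0\to w+\rho$ with $0<\rho<1$, then
\begin{equation}\label{eq:main}
 \beta_-(n,k)=\lfloor b_0\rfloor+\min_{1\leq j\leq w}
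 \frac{w(1-\rho)\{b_0\}+(w-j)\rho}{w-j\rho^{1/j}}+o(1).
\end{equation}
The graphs that achieve this value are complete multipartite except at $w$ vertices, and for $j\geq2$ they bind $j+1$ of the parts into one component of the complement. We do not determine $\beta_-(n,k)$ exactly for finite $n$, nor do we treat densities $2k/n^2$ tending to $1$ or to a Tur\'an density $1-1/w$.

\section{The first letters of an equivalence class.}
For $A\subseteq V$ let $e(A)$ be the number of edges inside $A$. Let $N(T)$ be the set of common neighbors of the vertices of $T$, with $N(\emptyset)=V$. Set
$$ Z(A)=\sum_T(-x)^{\#T},\qquad \tilde Z(A)=1-x\,\#A+x^2e(A), $$
where $T$ ranges over the cliques in $A$, including the empty one. The Cartier--Foata formula \cite{cf} states that $\sum_\ell f_G(\ell)x^\ell=1/Z(V)$. Hence $1/\beta(G)$ is the least positive zero of the polynomial $Z(V)$.

Now fix $b>\beta(G)$ and put $x=1/b$. Choose a random class, giving probability $Z(V)x^\ell$ to each class of length $\ell$. Let $K$ be the set of letters that begin some word of this class. Write $X_A=\#(K\cap A)$ and $X=X_V$. The distribution of $K$ goes back to Shearer \cite{shearer}; see also \cite{am}.

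\begin{lemma}\label{lem:K}
The set $K$ is a clique. If $T$ is a clique disjoint from $A$, then
$$ \pr(T\subseteq K,\ K\cap A=\emptyset)=x^{\#T}Z(A\cap N(T)). $$
\end{lemma}

\begin{proof}
We have $T\subseteq K$ if and only if $T$ is a clique and our class is the product of the letters of $T$ with a second class, which is then unique \cite{cf}. Thus $\pr(T\subseteq K)=x^{\#T}$ for each clique $T$. Now use inclusion-exclusion over the letters of $A$.
\end{proof}

In particular, $\ex\binom{X_A}{j}$ is $x^j$ times the number of $j$-cliques in $A$. Also $Z(A)=\pr(K\cap A=\emptyset)$ is positive and decreases as $A$ grows, and
\begin{gather}
 1-x\,\#A\leq Z(A)\leq\tilde Z(A),\qquad Z(A-B)\leq Z(A)+x\,\#B,\label{eq:bonf}\\
 Z(A\cup\{p\})=Z(A)-xZ(A\cap N(p))\quad(p\notin A),\label{eq:add}\\
 \pr(K=T)=x^{\#T}Z(N(T))\geq x^{\#T}(1-x\,\#N(T))\quad(T\text{ a clique}).\label{eq:exact}
\end{gather}
For an integer $w$ define the \emph{excess}
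$$ E_w(G,b)=k-wnb+\binom{w+1}{2}b^2. $$
The number $b_0$ is the larger zero of this quadratic, so the next result contains the bound of Fisher and Nonis.

\begin{prop}\label{prop:fn}
If $b>\beta(G)$ then $E_w(G,b)=b^2\,\ex\binom{X-w}{2}$. Hence $E_w(G,b)\geq0$ for all $b\geq\beta(G)$.
\end{prop}

\begin{proof}
Take expectations in $\binom{X-w}{2}=\binom X2-wX+\binom{w+1}{2}$. The left-hand side is nonnegative because $X$ is an integer.
\end{proof}

\textsc{Note.} A graph $G$ with disconnected complement is the join of two graphs $G_1,G_2$, say with $n_1,n_2$ vertices. Let $b\geq\beta(G)$, $w=w_1+w_2$, and $\delta_i=n_i-w_ib$. Then
\begin{equation}\label{eq:join}
\begin{gathered}
 E_w(G,b)=E_{w_1}(G_1,b)+E_{w_2}(G_2,b)+\delta_1\delta_2,\\
 E_{w_i}(G_i,b)\geq\max(0,-b\delta_i).
\end{gathered}
\end{equation}
The identity is a direct computation. The inequality follows from $\beta(G_i)\leq b$ and $E_{w_i-1}=E_{w_i}+b\delta_i$.

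\medskip
We need three more inequalities. For a clique $T$ disjoint from $A$ put $a_A(T)=Z(A\cap N(T))/Z(A)$. Thus $x^{\#T}a_A(T)$ is the probability that $T\subseteq K$, given that $K$ misses $A$.

\begin{lemma}\label{lem:log}
\textup{(a)} We have $1\leq a_A(T)\leq a_B(T)$ for $A\subseteq B$, and $a_A(yy')\leq a_A(y)a_A(y')$. If $A$ and $B$ are disjoint then $Z(A\cup B)\leq Z(A)Z(B)$.

\textup{(b)} If $D=D_1\cup\cdots\cup D_t$ and $D_i\cap D_j\subseteq P$ for $i\neq j$, then
$$ a_D(y)\geq Z(P)^t\,a_{D_1}(y)\cdots a_{D_t}(y). $$
\end{lemma}

\begin{proof}
By Viennot's formula \cite{viennot}, $-\log Z(A)$ is the sum of $x^\ell/\ell$ over the classes of words in $A$ that have exactly one first letter, where $\ell$ is the length. Grouping these classes by their set of letters gives $-\log Z(A)=\sum_{U\subseteq A}\lambda(U)$, with $\lambda(U)\geq0$ independent of $A$. So $\log a_A(T)$ is the sum of $\lambda(U)$ over the sets $U\subseteq A$ not contained in $N(T)$. This gives (a). For (b), a set $U$ contained in two of the $D_i$ is contained in $P$.
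\end{proof}

\begin{lemma}\label{lem:thin}
Let $D$ and $\Lambda$ be disjoint, and let $0\leq f(y)\leq a_D(y)$ for $y\in\Lambda$. Then, with the second sum over the edges inside $\Lambda$,
$$ 1-x\sum_{y\in\Lambda}f(y)+x^2\sum_{yy'}f(y)f(y')\geq0. $$
\end{lemma}

\begin{proof}
Condition on $K\cap D=\emptyset$. Keep each $y\in K\cap\Lambda$ independently with probability $f(y)/a_D(y)$, and let $Y$ be the number kept. Then $\ex Y=x\sum f(y)$, and $\ex\binom Y2\leq x^2\sum f(y)f(y')$ by Lemma~\ref{lem:log}(a). But $1-Y+\binom Y2\geq0$.
\end{proof}

\begin{lemma}\label{lem:two}
Let $C$ and $Y$ be disjoint, and suppose that no vertex of either set has more than $0.4b$ neighbors in its own set. Put $m(y)=\#(C-N(y))$. Then
$$ \sum_{y\in Y}m(y)\leq5b^2Z(C)\tilde Z(Y). $$
\end{lemma}

\begin{proof}
Lemma~\ref{lem:K} and the inequality $1-X_Y+\binom{X_Y}{2}\geq0$ give
$$ 0\leq Z(C)-x\sum_yZ(C\cap N(y))+x^2\sum_{yy'}Z(C\cap N(yy')). $$
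For $v\in C$ we have $\pr(K\cap C=\{v\})=xZ(C\cap N(v))\geq0.6x$. Hence $Z(C\cap N(y))\geq Z(C)+0.6x\,m(y)$. Also $Z(C\cap N(yy'))\leq Z(C)+x(m(y)+m(y'))$ by \eqref{eq:bonf}. Substituting gives $0\leq Z(C)\tilde Z(Y)-(0.6-0.4)x^2\sum m(y)$.
\end{proof}

\section{Graphs with few equivalence classes.}
For $w\geq1$, $0\leq\theta\leq1$ and $0<\rho<1$ define
\begin{equation}\label{eq:phi}
 \Phi_w(\theta,\rho)=\min_{1\leq j\leq w}\left((w-j)\rho+\theta(j\rho^{1/j}-w\rho)\right).
\end{equation}
This function is nonnegative and vanishes at $\theta=0$ and $\theta=1$, so $\Phi_w(\{b\},\rho)$ is continuous in $b$. Note that $\Phi_1=0$. Taking $j=1$, or taking $j=w$ and using $w\rho^{1/w}\leq w-1+\rho$, we get
\begin{equation}\label{eq:std}
 \Phi_w(\theta,\rho)\leq(w-1)\min\bigl((1-\theta)\rho,\ \theta(1-\rho)\bigr).
\end{equation}

\begin{prop}\label{prop:con}
Let $n,b\to\infty$ with $n/b\to w+\rho$, where $w\geq1$ and $0<\rho<1$. There are graphs $G$ with $n$ vertices such that $\beta(G)\leq b$ and
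$$ E_w(G,b)=(\Phi_w(\{b\},\rho)+o(1))\,b. $$
\end{prop}

\begin{proof}
Write $q=\lfloor b\rfloor$, $\theta=\{b\}$ and $n=w(q+1)+r$, so $r/b\to\rho$. Fix $1\leq j\leq w$. Put $\alpha_i=(r/b)^{1/j}$ for $i\leq j$ and $\alpha_i=0$ for $i>j$, and let
$$ m_i=\lfloor\theta(b(1-\alpha_i)-1)\rfloor. $$
For large $b$ we have $b(1-\alpha_i)>1$ and $0\leq m_i\leq q$. Take a set $I_0$ of size $r$, sets $I_1,\dots,I_w$ of size $q$, and further vertices $p_1,\dots,p_w$. Let all pairs be edges except the following:
\begin{itemize}
\item pairs inside one of $I_0,\dots,I_w$;
\item the pairs between $p_i$ and $m_i$ chosen vertices of $I_i$, for $1\leq i\leq w$;
\item the pairs between $p_i$ and $I_0$, for $1\leq i\leq j$.
\end{itemize}
Separate the cliques according to whether they meet $I_0$. At $x=1/c$ we obtain
$$ Z(V)=\left(1-\frac qc\right)^wz_{j+1}\cdots z_w\left(z_1\cdots z_j-\frac rc\right),
 \quad z_i=1-\frac1c-\frac{m_i}{c(c-q)}. $$
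If $c>b$ then $z_i\geq1-b(1-\alpha_i)/c>\alpha_i$, so $Z(V)>0$. Hence $\beta(G)\leq b$. The number of edges is
$$ k=\binom w2(q^2+1)+wq(r+w)+(w-j)r-\sum m_i, $$
while
$$ wnb-\binom{w+1}{2}b^2=\binom w2q^2+wq(r+w)-w\theta(q-r)+O(1). $$
Subtracting gives $E_w(G,b)/b=(w-j)\rho+\theta(j\rho^{1/j}-w\rho)+o(1)$. Now choose the best $j$.
\end{proof}

\begin{example}\label{ex:46}
Let $n=46$, $b=20.2$ and $w=j=2$. Then $q=20$, $r=4$ and $m_1=m_2=2$, and the construction gives a graph with $k=637>n^2/4$ edges. Its growth rate is the largest real zero of
$$ (c^2-21c+18)^2-4c(c-20)^2=c^4-46c^3+637c^2-2356c+324 $$
and is at most $20.2$. Every graph with these values of $n$ and $k$ has $E_2(G,20.2)=2.72$.

Suppose that such a graph is a join with $n_1\leq23$ and $\beta(G)\leq20.2$. Apply \eqref{eq:join} with $w_1=0$ if $n_1\leq20$, and with $w_1=1$ otherwise. We find
$$ E_2(G,20.2)\geq\begin{cases}
 n_1(5.6-n_1)\geq3, & 1\leq n_1\leq5,\\
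 (n_1-5.6)(20.2-n_1)\geq2.88, & 6\leq n_1\leq20,\\
 (n_1-20.2)(25.8-n_1)\geq3.84, & 21\leq n_1\leq23,
\end{cases} $$
a contradiction. So \emph{every} minimizing graph with $46$ vertices and $637$ edges has connected complement.
\end{example}

\section{The least excess.}
We now show that Proposition~\ref{prop:con} cannot be improved. The proof reduces the problem to the following inequality.

\begin{lemma}\label{lem:opt}
Let $0\leq\theta<1$, and let $\Omega$ be a finite set with a measure of total mass $\rho\in(0,1)$. For $1\leq i\leq w$ let $u_i>0$, let $\sigma_i\colon\Omega\to\theta+\zz$, and put $g_i=\max(1,\sigma_i/u_i)$. If $\int g_1\cdots g_w\leq1$, then
$$ \sum_{i=1}^w\left(u_i-\int\sigma_i\right)\geq\Phi_w(\theta,\rho). $$
\end{lemma}

\begin{proof}
Since $\sigma_i\leq u_ig_i$ and $\int g_i\leq1$, each term is nonnegative. This settles the case $\theta=0$, so let $\theta>0$. Put $z_i=\min(1,u_i/\theta)$, and let $Y_i$ be the set where $\sigma_i\geq\theta$. On $Y_i$ we can write $g_i=(1+h_i)/z_i$ with $h_i\geq0$. Off $Y_i$ we have $\sigma_i\leq\theta-1$, and we set $h_i=0$. If $Y_i$ has mass $\rho_i$, then
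$$ u_i-\int_{Y_i}\sigma_i\geq\theta z_i\left(1-\int_{Y_i}g_i\right)
 =\theta\left(z_i-\rho_i-\int h_i\right). $$
Let $h=\sum h_i$, and let $J(\omega)$ be the number of $Y_i$ containing $\omega$. The sum in the lemma is then at least
\begin{equation}\label{eq:red}
 w(1-\theta)\rho+\theta\sum z_i-\theta\int h-\int J.
\end{equation}

Let $z_1$ be the largest $z_i$, and let $R(\omega)$ be the product of $1/z_i$ over the $i$ with $\omega\in Y_i$. Then $g_1\cdots g_w\geq(1+h)R\geq R+h/z_1$, so $0<\int R\leq1-\int h/z_1$. Replace $z_1$ by $z_1-\int h$ and $h$ by $0$. This leaves \eqref{eq:red} unchanged, and the new $z_i$ lie in $(0,1]$ and satisfy $\int R\leq1$.

Renumber so that $z_1\geq\cdots\geq z_w$. Then $R\geq1/(z_1\cdots z_J)$, which is a convex function of $J$. Write $\int J=\rho(j+\phi)$ with $0\leq j<w$ and $0\leq\phi\leq1$, and put $\pi=z_1\cdots z_j$ and $z=z_{j+1}$. Jensen's inequality gives $\pi\geq\rho(1-\phi+\phi/z)$. Hence $\pi\geq\rho$, and $\xi=\min(1,z\pi/\rho)$ satisfies $\xi\geq\phi$.

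Let $c_j=j(\theta\rho^{1/j}-\rho)$, reading $j\rho^{1/j}$ and $j\pi^{1/j}$ as $0$ when $j=0$. Two uses of the inequality of the arithmetic and geometric means give
$$ \theta\sum z_i-\int J\geq\theta\left(j\pi^{1/j}+\frac{\xi\rho}{\pi}\right)-\rho(j+\xi)
 \geq(1-\xi)c_j+\xi c_{j+1}. $$
Finally $c_0\geq c_1$, and $\Phi_w(\theta,\rho)=w(1-\theta)\rho+\min_{1\leq j\leq w}c_j$.
\end{proof}

\begin{thm}\label{thm:lower}
Let $n,b\to\infty$ with $n/b\to w+\rho$, where $w\geq1$ and $0<\rho<1$. If $G$ has $n$ vertices and $\beta(G)\leq b$, then
$$ E_w(G,b)\geq(\Phi_w(\{b\},\rho)-o(1))\,b. $$
\end{thm}

\begin{proof}
By Proposition~\ref{prop:fn} we may take $w\geq2$. After adding $n^{-2}$ to $b$ we may take $b>\beta(G)$. Write $E=E_w(G,b)$ and $\theta=\{b\}$, and fix $\eps>0$. It suffices to assume $E=O(b)$ and to prove $E/b\geq\Phi_w(\theta,\rho)-3w\eps-o(1)$ along a subsequence, so we pass to subsequences freely. All estimates are uniform in the vertices and cliques involved, and ``almost all'' means all but a fraction $o(1)$.

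\medskip
\emph{Step 1: the coarse structure.} By Proposition~\ref{prop:fn}, $X\in\{w,w+1\}$ with probability tending to $1$. All moments of $X$ are bounded, so moments of the variables $X_A$ converge whenever their distributions do. Since $\ex X=n/b$, we get $\pr(X=w+1)\to\rho$. Hence $G$ has
$$ \left(\tbinom w2+w\rho+o(1)\right)b^2\ \text{edges and}\
 \left(\tbinom w3+\tbinom w2\rho+o(1)\right)b^3\ \text{triangles}. $$
These are the densities of a complete multipartite graph with $w$ parts of size $b$ and one of size $\rho b$. Pikhurko and Razborov \cite[Thm.~1.1]{pr} proved that any graph with these edge and triangle densities differs in $o(n^2)$ pairs from the join of $w-1$ independent sets of size $(1+o(1))b$ and a triangle-free graph.

Call $A\subseteq V$ a \emph{block} if $\#A=(1+o(1))b$ and $e(A)=o(b^2)$. Choose a subsequence having disjoint blocks $A_1,\dots,A_t$ with $t$ as large as possible. Then $t=w$ or $t=w-1$, and we put $d=w+1-t\in\{1,2\}$. A block satisfies $\ex(X_A-1)^2=1-x\,\#A+2x^2e(A)\to0$. The number of nonadjacent pairs between $A$ and a disjoint set $B$ is therefore $-b^2\operatorname{Cov}(X_A,X_B)=o(b^2)$.

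Let $C_i$ consist of the vertices with at most $b/3$ neighbors in $A_i$ that are not in $C_1,\dots,C_{i-1}$. Let $L$ be the set of remaining vertices. Each $C_i$ differs from $A_i$ in $o(b)$ vertices and is again a block. A vertex of $C_i$ has at most $0.4b$ neighbors in $C_i$, and a vertex of $L$ has at least $0.3b$ neighbors in every $C_i$. With probability tending to $1$ we have $X_L=X-t\in\{d-1,d\}$. So $L$ contains $(\rho+o(1))b^d$ cliques of size $d$ and $o(b^{d+1})$ cliques of size $d+1$, and $\tilde Z(L)=o(1)$ if $d=2$.

Put $s_i=bZ(C_i)$ and $m_i(y)=\#(C_i-N(y))$. We may assume that each $s_i$ either is bounded or tends to infinity, and we call $i$ \emph{bounded} or \emph{unbounded} accordingly. Apply Lemma~\ref{lem:two} to $Y=C_j$, for which $\tilde Z(Y)=o(1)$, and to pieces of $L$ of size at most $0.4b$. We get
\begin{equation}\label{eq:cross}
 \sum_{v\in C_j}m_i(v)=o(bs_i)\quad(j\neq i),\qquad\sum_{y\in L}m_i(y)=O(bs_i).
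\end{equation}

\medskip
\emph{Step 2: an exceptional set.} Let $M\to\infty$, so slowly that $M^{2w}e(L)=o(b^2)$ if $d=1$. Let $P$ contain the vertices $y\in L$ with $m_i(y)>Ms_i$ for some $i$. If $d=2$, then $L\cap N(y)$ spans $o(b^2)$ edges for almost all $y\in L$, and by the choice of $t$ it contains no block. So there is a constant $\kappa>0$ such that almost all $y\in L$ have at most $(1-\kappa)b$ neighbors in $L$. In this case we add the other vertices of $L$ to $P$. By \eqref{eq:cross}, $\#P=o(b)$.

Put $\Lambda=L-P$, $D_i=C_i\cup P$ and $D=\bigcup D_i$. Let $\Omega$ be the set of $d$-cliques in $\Lambda$, each with mass $x^d$. The total mass is $\rho+o(1)$, and integrals below are over $\Omega$. For $F\in\Omega$ define
$$ u_i=bZ(D_i),\qquad U_i(F)=bZ(D_i\cap N(F)),\qquad a_i(F)=U_i(F)/u_i. $$
Thus $a_i=a_{D_i}$. If $d=1$, then $U_i(y)\leq s_i+m_i(y)\leq(1+M)s_i$ by \eqref{eq:bonf}.

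We claim that
\begin{align}
 \int g_1\cdots g_t&\leq1+o(1)&&\text{if $d=1$, $1\leq g_i\leq a_i$ and $g_i=O(M)$},\label{eq:c1}\\
 \int(a_i-1)&=o(1)&&\text{if $d=2$}.\label{eq:c2}
\end{align}
For \eqref{eq:c1}, use Lemma~\ref{lem:thin} with $f=Z(P)^tg_1\cdots g_t$, as Lemma~\ref{lem:log}(b) allows. Here $Z(P)\to1$, and the sum over edges contributes $o(1)$ by the choice of $M$.

For \eqref{eq:c2}, use Lemma~\ref{lem:thin} with $f=1+g$, where $0\leq g\leq a_D-1$. With $\gamma=x\sum_\Lambda g(y)$ it gives
$$ 0\leq\tilde Z(\Lambda)-\kappa\gamma+\gamma^2/2. $$
Since $\tilde Z(\Lambda)=o(1)$, no such $g$ can have $\gamma$ equal to a constant in $(0,\kappa]$. Scaling $a_D-1$ down, we conclude that $x\sum_\Lambda(a_D(y)-1)=o(1)$. Now \eqref{eq:c2} follows from $a_i(yy')\leq a_D(y)a_D(y')$.

\medskip
\emph{Step 3: classes with too few first letters.} Let $H_i$ be the event that $K$ misses $D_i$, that $X_\Lambda\leq d-1$, and that $X_{C_j}\leq1$ for all $j\neq i$. If $h\geq1$ of these events occur, then $X\leq w-h$ and $\binom{X-w}{2}\geq h$. So Proposition~\ref{prop:fn} gives
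\begin{equation}\label{eq:split}
 E/b\geq b\sum_i\pr(H_i)+b\,\pr(X=w+2).
\end{equation}
By Lemma~\ref{lem:K}, \eqref{eq:bonf} and \eqref{eq:cross}, the probability that $K$ misses $C_i$ and contains an edge of $C_j$ is at most
$$ x^2\sum_{vv'\subseteq C_j}\bigl(Z(C_i)+xm_i(v)+xm_i(v')\bigr)=o(s_i/b), $$
the sum being over edges. The probability that $K$ misses $D_i$ and contains a member of $\Omega$ is at most $x\int U_i$. Therefore
\begin{equation}\label{eq:hole}
 b\,\pr(H_i)\geq u_i-\int U_i-o(s_i).
\end{equation}

\medskip
\emph{Step 4: unbounded indices.} Call $v\in C_j$ \emph{typical} if it has $o(b)$ neighbors in $C_j$. Call $F\in\Omega$ \emph{typical} if $\Lambda\cap N(F)$ and all the sets $C_j-N(F)$ have size $o(b)$. For a suitable fixed rate in these estimates, almost all $v$ and almost all $F$ are typical. We will use the following consequence of \eqref{eq:exact}.
\begin{quote}
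$(*)$ Let $T$ be a $(w+2)$-clique containing a typical $F$ and, for each $j$, a vertex with $o(b)$ neighbors in $C_j\cap N(F)$. Then $\#N(T)=o(b)$, so $\pr(K=T)=(1-o(1))x^{w+2}$.
\end{quote}
Let $F$ be typical and $p\in P\cap N(F)$. There are at least $(b/4)^t$ ways to extend $F\cup\{p\}$ to a clique by adding one typical vertex from each $C_j$. Since $b\,\pr(X=w+2)=O(1)$, it follows from $(*)$ that
\begin{equation}\label{eq:few}
 \int_{F\text{ typical}}\#(P\cap N(F))=O(1).
\end{equation}

Now let $i$ be unbounded. Almost all $F$ have at most $\sqrt{s_i}$ common neighbors in $P$, and for these $U_i(F)\geq s_i-\sqrt{s_i}$ by \eqref{eq:bonf}. On the other hand $\int\min(a_i,2/\rho)\leq1+o(1)$ by \eqref{eq:c1} or \eqref{eq:c2}. Hence $u_i\geq(\rho-o(1))s_i$. Dividing \eqref{eq:hole} by $u_i$, we obtain
\begin{equation}\label{eq:unb}
 \int a_i\geq1-o(1)\qquad(i\text{ unbounded}).
\end{equation}
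By \eqref{eq:c2} this forces $d=1$, and then $a_i=O(M)$.

\medskip
\emph{Step 5: classes with too many first letters.} Call $F$ \emph{good} if it is typical and $\#(P\cap N(F))\leq Q$. By \eqref{eq:few} we can fix a constant $Q$ such that the remaining $F$ have mass at most $\eps$.

Let $i$ be bounded and $j\neq i$. By \eqref{eq:cross} there are only $o(b)$ nonadjacent pairs between $C_i$ and $C_j$. For $p\in P$, equation \eqref{eq:add} and Lemma~\ref{lem:log}(a) give
$$ Z((C_i\cup C_j)\cap N(p))\leq bZ(C_i\cup C_j)\leq s_iZ(C_j)=o(1). $$
The left-hand side is at least $x^2m_i(p)m_j(p)-o(1)$. Indeed, if $v\in C_i$ and $v'\in C_j$ are typical and adjacent, then $K\cap(C_i\cup C_j)=\{v,v'\}$ with probability $(1-o(1))x^2$. So we can choose $\eta\to0$ slowly enough that always $m_i(p)m_j(p)\leq\eta^2b^2$, and also $e(C_i)+Qn=o(\eta^2b^2)$.

For bounded $i$ let $P_i=\{p\in P\colon m_i(p)>\eta b\}$. These sets are disjoint, and each vertex of $C_i\cup P_i$ is adjacent to almost all of $C_j$ for every $j\neq i$. For good $F$ put
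$$ W_i(F)=(C_i\cup P_i)\cap N(F). $$

Write $W=W_i(F)$. At most $2e(W)/\eta b$ vertices of $W$ have more than $\eta b$ neighbors in $W$, and they span $o(e(W))$ edges. Each other edge of $W$ has an endpoint with $o(b)$ neighbors in $C_i\cap N(F)$. Together with $F$, it extends in $(1-o(1))b^{t-1}$ ways to a $(w+2)$-clique, by adding a typical vertex from each $C_j$ with $j\neq i$. This clique determines $F$, $i$ and the edge. Hence by $(*)$,
\begin{equation}\label{eq:double}
 b\,\pr(X=w+2)\geq(1-o(1))\sum_{i\text{ bounded}}\int_{F\text{ good}}x\,e(W_i(F)).
\end{equation}

We now use the fact that $\#W$ is an integer. Let $\sigma_i(F)$ be the largest element of $\theta+\zz$ not exceeding $U_i(F)+\eps$. For good $F$, the set $D_i\cap N(F)$ consists of $W$ and at most $Q$ vertices $p$ with $m_i(p)\leq\eta b$. By \eqref{eq:add} and \eqref{eq:bonf}, adding one of these vertices lowers $Z$ by at most
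$$ xZ(C_i\cap N(F)\cap N(p))\leq x\bigl(Z(C_i)+x\,\#(C_i-N(F))+\eta\bigr)=o(x). $$
Thus $b-\#W\leq bZ(W)\leq U_i(F)+o(1)$, and so $b-\#W\leq\sigma_i(F)$. Since $\tilde Z(W)\geq Z(W)$, we get
$$ x\,e(W)\geq bZ(W)-(b-\#W)\geq U_i(F)-\sigma_i(F). $$
For the other $F$ we have $U_i(F)-\sigma_i(F)\leq1$. Put $\bar u_i=u_i+\eps$. Combining \eqref{eq:split}, \eqref{eq:hole} and \eqref{eq:double} yields
\begin{equation}\label{eq:total}
 E/b\geq\sum_{i\text{ bounded}}\left(\bar u_i-\int\sigma_i\right)-2w\eps-o(1).
\end{equation}

\medskip
\emph{Step 6: conclusion.} For bounded $i$ let $g_i=\max(1,\sigma_i/\bar u_i)$. Then $g_i\leq a_i$, and $g_i=O(M)$ if $d=1$. For unbounded $i$ let $g_i=a_i$.

Suppose first that $d=1$ and all $w$ indices are bounded. By \eqref{eq:c1}, Lemma~\ref{lem:opt} applies to the $\bar u_i$ and $\sigma_i$ after the measure is scaled by a factor $1-o(1)$. The scaling changes each $\int\sigma_i$ by $o(1)$, so \eqref{eq:total} gives the desired bound.

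In the other cases we have $\int(g_i-1)=o(1)$ for $w-1$ indices $i$. If $d=2$ this follows from \eqref{eq:c2}. If $d=1$ and $j$ is unbounded, then for $i\neq j$ we have
$$ \int(g_i-1)\leq\int a_jg_i-\int a_j\leq o(1) $$
by \eqref{eq:c1} and \eqref{eq:unb}. These $w-1$ indices are bounded, again by \eqref{eq:unb}. For each of them let $\sigma^*$ be the largest element of $\theta+\zz$ not exceeding $\bar u_i+\eps$. Wherever $\sigma_i>\sigma^*$ we have $g_i-1>\eps/\bar u_i$ and $\sigma_i-\sigma^*\leq\bar u_i(g_i-1)+1$. Hence $\int\sigma_i\leq\rho\sigma^*+o(1)$. Either $\sigma^*=\theta-1$ or $\sigma^*\geq\theta$, so
$$ \bar u_i-\int\sigma_i\geq\min\bigl((1-\theta)\rho,\ \theta(1-\rho)\bigr)-\eps-o(1). $$
The theorem now follows from \eqref{eq:total} and \eqref{eq:std}.
\end{proof}

\section{The least growth rate.}
It remains to solve for $b$ in terms of $k$.

\begin{thm}\label{thm:main}
Fix $w\geq2$, and let $n\to\infty$ with $2k/n^2$ tending to a limit strictly between $\frac{w-1}{w}$ and $\frac{w}{w+1}$. Define $b_0$ by \eqref{eq:b0}, and let $\rho=\lim n/b_0-w$, so that $0<\rho<1$. Then $\beta_-(n,k)$ is given by \eqref{eq:main}.
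\end{thm}

\begin{proof}
If $G$ has $k$ edges and $b=b_0+O(1)$, then
\begin{equation}\label{eq:lin}
 E_w(G,b)/b=w(1-\rho)(b-b_0)+o(1).
\end{equation}
Define
$$ \psi(b)=b-\frac{\Phi_w(\{b\},\rho)}{w(1-\rho)}. $$
This function is continuous and piecewise linear. It fixes the integers, and its slopes $(w-j\rho^{1/j})/(w(1-\rho))$ are positive. Let $b_1=\psi^{-1}(b_0)$.

Take $b=b_1+\eps$ with $\eps>0$ fixed. By \eqref{eq:lin}, the graph of Proposition~\ref{prop:con} has at most $k$ edges when $n$ is large. Adding edges merges classes and cannot increase the growth rate, so $\beta_-(n,k)\leq b_1+o(1)$. Next take $b=\beta_-(n,k)$, which is at least $b_0$ by Proposition~\ref{prop:fn}. Theorem~\ref{thm:lower} and \eqref{eq:lin} give $\psi(b)\geq b_0-o(1)$, so $b\geq b_1-o(1)$.

Finally, for an integer $q$ and $0\leq\theta\leq1$ we have
$$ \psi(q+\theta)=q+\max_{1\leq j\leq w}\frac{\theta(w-j\rho^{1/j})-(w-j)\rho}{w(1-\rho)}. $$
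Solving $\psi(b_1)=b_0$ gives \eqref{eq:main}.
\end{proof}

The behavior seen in Example~\ref{ex:46} occurs at each of these densities.

\begin{cor}\label{cor:conn}
In Theorem~\ref{thm:main}, suppose that $\{b_0\}\to\tau$, where
$$ 0<\tau<\frac{\rho(1-\rho^{1/w})}{w(1-\rho)}. $$
Then for large $n$ every minimizing graph has connected complement.
\end{cor}

\begin{proof}
Let $G$ be a minimizing graph and $b=\beta(G)$. By \eqref{eq:main}, $\{b\}$ tends to a limit $\theta$ with $0<\theta<\rho/w$. By the previous proof, $E_w(G,b)/b\to\Phi_w(\theta,\rho)$. The function $\chi(j)=j(1-\rho^{1/j})$, with $\chi(0)=0$, is strictly increasing. Since $\theta<\rho$, the minimum in \eqref{eq:phi} is attained at the largest $j$. Setting $\Phi_0=0$, we have
$$ \Phi_j(\theta,\rho)=\theta\bigl(j(1-\rho)-\chi(j)\bigr)\qquad(0\leq j\leq w). $$

Suppose that $G$ is a join for infinitely many $n$. Use \eqref{eq:join} with $0\leq\delta_1<b$, noting that $\delta_1+\delta_2\sim\rho b$. Either $\delta_2\geq0$ and $\delta_1\delta_2=O(b)$, or $\delta_2<0$ and $|\delta_2|(b-\delta_1)=O(b)$. So along a subsequence one of $\delta_1$, $\delta_2$, $b-\delta_1$ is bounded. After exchanging $G_1$ and $G_2$ or changing $w_1$, we may assume that $\delta_1=O(1)$ and that $w_1\in\{0,\dots,w\}$ is constant. Applying Theorem~\ref{thm:lower} to $G_2$ when $w_2\geq1$, we get
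$$ E_w(G,b)/b\geq\Phi_{w_2}(\theta,\rho)+\max(0,-\delta_1)+\rho\delta_1-o(1). $$

If $n_1>w_1\lfloor b\rfloor$, then $\delta_1\geq1-w\theta-o(1)$. In the limit the right-hand side is then at least $\rho(1-w\theta)>w\theta(1-\rho)>\Phi_w(\theta,\rho)$. Otherwise $w_1\geq1$ and $\delta_1\leq-w_1\theta+o(1)$. In the limit the right-hand side is then at least $\theta(w(1-\rho)-\chi(w_2))>\Phi_w(\theta,\rho)$. Both cases are impossible.
\end{proof}

\textsc{Note.} In any closed interval of densities that avoids the Tur\'an densities, increasing $k$ by one decreases $b_0$ by an amount of order $1/n$, and this amount varies slowly with $k$. Hence Corollary~\ref{cor:conn} applies to a positive proportion of the values of $k$ for all large $n$.

\begin{thebibliography}{9}

\bibitem{am} S. Abbes and J. Mairesse, Uniform and Bernoulli measures on the boundary of trace monoids, \emph{J. Combin. Theory Ser. A} \textbf{135} (2015), 201--236.

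\bibitem{cf} P. Cartier and D. Foata, \emph{Probl\`emes combinatoires de commutation et r\'earrangements}, Lecture Notes in Math.\ 85, Springer, 1969.

\bibitem{gubarev} V. Gubarev, $PC$-polynomial of graph, arXiv:1808.03932.

\bibitem{pr} O. Pikhurko and A. Razborov, Asymptotic structure of graphs with the minimum number of triangles, \emph{Combin. Probab. Comput.} \textbf{26} (2017), 138--160.

\bibitem{shearer} J. B. Shearer, On a problem of Spencer, \emph{Combinatorica} \textbf{5} (1985), 241--245.

\bibitem{stanley} R. P. Stanley, An equivalence relation on the symmetric group and multiplicity-free flag $h$-vectors, \emph{J. Comb.} \textbf{3} (2012), 277--298.

\bibitem{viennot} G. X. Viennot, Heaps of pieces, I: basic definitions and combinatorial lemmas, in \emph{Combinatoire \'enum\'erative}, Lecture Notes in Math.\ 1234, Springer, 1986, pp.~321--350.

\end{thebibliography}

\end{document}
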